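\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bd}{{\mathbb D}}
\newcommand{\bt}{{\mathbb T}}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\renewcommand{\l}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\varphi}
\newcommand{\mB}{{\mathsf B}}
\newcommand{\mD}{{\mathsf D}}
\newcommand{\mE}{{\mathsf E}}
\newcommand{\mL}{{\mathsf L}}
\newcommand{\mS}{{\mathsf S}}
\newcommand{\mU}{{\mathsf U}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
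\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lieb--Thirring inequalities for Jacobi operators]
{Optimal weights in Lieb--Thirring inequalities for non-self-adjoint Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all monotone weights for which a Lieb--Thirring inequality holds for complex trace class perturbations of the discrete
Laplacian, on the half-line and on the whole line, and we determine the best constant up to an absolute factor. Two conditions
appear. The first comes from step potentials. The second contains an iterated logarithm: the critical inequality of Hundertmark
and Simon fails for complex Jacobi matrices even for the eigenvalues with $\re\l>2$, and the loss at distance $t$ from the edge
is exactly of order $\log\log(1/t)$.
\end{abstract}

\maketitle

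\section*{Introduction}

Lieb--Thirring inequalities measure how fast the eigenvalues of a perturbed operator approach its essential spectrum.
For the discrete Laplacian the critical case is that of trace class perturbations. When such perturbations are complex, the known
bounds lose a power at the endpoints of the essential spectrum. In this paper we determine how much has to be lost.

Let $J$ be a Jacobi operator on $\ell^2(\mathbb N)$,
$$ (Ju)_n=a_{n-1}u_{n-1}+b_nu_n+c_nu_{n+1}, \qquad u_0=0, $$
with complex entries and $a_nc_n\ne0$. Let $J_0$ be the operator with $a_n=c_n=1$, $b_n=0$. We always assume that $J-J_0$ belongs to
the trace class $\cs_1$, and we put
$$ \Delta=\Delta(J):=\sum_n\bigl(|b_n|+|1-a_nc_n|\bigr). $$
The same notation is used for two-sided operators. The eigenvalues off $[-2,2]$, repeated according to algebraic multiplicity,
form the discrete spectrum $\sigma_d(J)$. We write
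$$ d(\l):=\dist(\l,[-2,2]), \qquad d_0(\l):=\dist(\l,\{-2,2\}), \qquad \theta(\l):=\frac{d(\l)}{d_0(\l)}\,. $$

For self-adjoint $J$, Hundertmark and Simon \cite{HS} proved that $\sum|\l^2-4|^{1/2}\le C\Delta$. For complex $J$, Golinskii
\cite{G1,G2}, improving on \cite{BGK,HK}, showed that
\begin{equation}\label{gol}
\sum_{\l\in\sigma_d(J)}\frac{d(\l)}{|\l^2-4|^{(1-\ep)/2}}\le C(\ep)\Delta, \qquad 0<\ep<1.
\end{equation}
Imaginary step potentials rule out $\ep=0$, see B\"ogli and \v Stampach \cite{BS} and \cite{G1}. The continuous case is treated in \cite{GS}.

More is known for perturbations in $\cs_p$, $p\ge3/2$. Then the self-adjoint inequality survives in sectors with vertices at $\pm2$ \cite{GK},
in analogy with the theorem of Frank, Laptev, Lieb and Seiringer \cite{FLLS}. It extends to all eigenvalues after inserting
a weight which depends on $\theta(\l)$ alone \cite{HK}. The optimal weights of this kind were found by B\"ogli and Petpradittha \cite{BP1},
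following \cite{B}. These results do not cover $p=1$.

We treat both kinds of weights at once. A {\it weight} is a Borel function $w:(0,\infty)\times(0,1]\to[0,\infty)$
which is nondecreasing in each variable. Let $K(w)\in[0,\infty]$ be the least constant such that
\begin{equation}\label{lt}
\sum_{\l\in\sigma_d(J)}\frac{d(\l)}{|\l^2-4|^{1/2}}\;w\bigl(d_0(\l),\theta(\l)\bigr)\le K(w)\,\Delta(J)
\end{equation}
for all $J$. Put
$$ \Lambda(t):=\log\bigl(1+\log(1+1/t)\bigr). $$
This function behaves like $\log\log(1/t)$ at zero and like $1/t$ at infinity. Define
$$ K_1(w):=\sup_{0<h<1}\int_h^1w\Bigl(t,\frac ht\Bigr)\frac{dt}t\,, \qquad K_2(w):=\sup_{t>0}\,w(t,1)\Lambda(t). $$

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every weight
$$ C^{-1}\bigl(K_1(w)+K_2(w)\bigr)\le K(w)\le C\bigl(K_1(w)+K_2(w)\bigr). $$
The same is true for two-sided Jacobi operators.
\end{theorem}

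The weight $w=(t(t+4))^{\ep/2}$ gives \eqref{gol} with $C(\ep)\le C/\ep$. The following two special cases are also immediate.

\begin{corollary}\label{cor}
$(i)$. Let $\phi\ge0$ be nondecreasing and $\phi(t)=O(t)$ at infinity. The inequality
$$ \sum_{\l\in\sigma_d(J)}\frac{d(\l)}{|\l^2-4|^{1/2}}\,\phi(d_0(\l))\le C_\phi\Delta $$
holds for all $J$ if and only if $\int_0^1\phi(t)\,dt/t<\infty$.

$(ii)$. Let $f\ge0$ be nondecreasing on $(0,1]$. Then
$$ \sum_{\l\in\sigma_d(J)}\frac{d(\l)}{|\l^2-4|^{1/2}}\,\frac{f(\theta(\l))}{\Lambda(d_0(\l))}
\le C\Bigl(f(1)+\int_0^1f(\theta)\frac{d\theta}\theta\Bigr)\Delta. $$
If $f\not\equiv0$, no such bound holds with $\Lambda$ replaced by a positive nonincreasing function which is $o(\Lambda)$ at zero.
\end{corollary}

Thus, in contrast with the case $p\ge3/2$, no nonzero weight depending on $\theta$ alone is admissible. By Theorem \ref{main}, for small $t$
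there are at most $C\Delta t^{-1/2}\log\log(1/t)$ eigenvalues with $\re\l\ge2+t$. The main difficulty is to show that this number is attained.

\begin{theorem}\label{sharp}
There are $c,t_0>0$ with the following property. For each $t\in(0,t_0)$ and each neighborhood $O$ of the point $2+t$ there is a Jacobi
operator $J$, with $J-J_0$ of finite rank and $\Delta(J)>0$, which has at least
$$ c\,\Delta(J)\,t^{-1/2}\log\log(1/t) $$
eigenvalues in $O$.
\end{theorem}

\begin{remark}\label{sym}
By a diagonal similarity we may, and do, assume that $a_n=c_n$ and $\re a_n\ge0$. This changes neither $\sigma_d(J)$ nor $\Delta$, and it gives
$\|J-J_0\|_1\le2\Delta$. So our negative results remain valid with the trace norm in place of $\Delta$.

The operators in Theorem \ref{sharp} have large $\Delta$ and nontrivial off-diagonal entries. We do not decide whether the iterated logarithm is needed
for discrete Schr\"odinger operators, or for small perturbations.
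\end{remark}

\begin{remark}
An early version of \cite{BP2} stated an abstract counting estimate which would give $O(\Delta t^{-1/2})$ in Theorem \ref{sharp}.
That preprint has since been revised and now presents a counterexample. Theorem \ref{sharp} shows independently that the estimate fails, even for
Jacobi matrices.
\end{remark}

The upper bound follows the scheme of \cite{BGK,HK,G1}: we estimate the perturbation determinant (Section \ref{s1}) and then count its zeros (Section \ref{s2}).
The gain comes from removing the first order term of the determinant, separately on each interval of a partition of the kind used by Weidl \cite{W}
for the critical self-adjoint inequality. In Section \ref{s3} we develop a way of moving eigenvalues at almost no cost in $\Delta$.
In Section \ref{s4} we use it to move the eigenvalues of many step potentials to one point.

Unless stated otherwise, $C$ and $c$ denote positive absolute constants, and $\asymp$ means a two-sided bound with such constants.

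\section{Transfer matrices and the perturbation determinant}\label{s1}

It suffices to prove the upper bound for two-sided operators. Indeed, extend a half-line operator evenly about the site $0$, with $b_0=0$ and
$a_0=a_{-1}=1$. This doubles $\Delta$, and $J$ becomes the direct summand which acts on odd sequences. So in Sections \ref{s1} and \ref{s2}
the operator $J$ is two-sided.

Let $\l=z+1/z$, $z\in\bd$. The zeros of
$$ L(z):=\det\bigl(I+(J-J_0)(J_0-\l)^{-1}\bigr), \qquad L(0)=1, $$
correspond to $\sigma_d(J)$, with multiplicities. Put
$$ r=r(z):=\dist(z,\{-1,1\}), \qquad s=s(z):=1-|z|, $$
so that $s\le r\le|1-z^2|\le2r$.

Let $\delta_n:=|b_n|+|1-a_{n-1}^2|$. For an interval $I\subset\mathbb Z$ with $|I|$ points let $\ka_I:=\sum_{n\in I}\delta_n$.
Going to the right from $1$ and to the left from $0$, we successively cut off the shortest interval with $|I|\ka_I\ge1$.
We stop on a given side if all remaining $\delta_n$ there vanish. Call these intervals {\it blocks}. Then $\sum_I\ka_I=\Delta$, and each block consists of an
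endpoint and a possibly empty interval $I'$ with $|I'|\ka_{I'}<1$.

\begin{theorem}\label{det}
There is an analytic function $\widetilde L$ in $\bd$, with the same zeros as $L$, such that $\widetilde L(0)=1$ and
\begin{equation}\label{detb}
\log|\widetilde L(z)|\le C\sum_I\frac{\ka_I}r\,\min\Bigl\{\sqrt{\frac r{\ka_I}},\ 1,\ \frac{\ka_I}{\sqrt{rs}}\Bigr\}, \qquad \frac12\le|z|<1.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that the perturbation has finite support. Let $y_n$ be the solution of
$$ y_n=(1+z^2-zb_n)y_{n-1}-z^2a_{n-1}^2y_{n-2} $$
which equals $1$ near $-\infty$. Then $L(z)=\lim_{n\to+\infty}y_n$. This is the expression of $L$ through the Jost solutions \cite{KS,G2}.
It follows by writing $L$ as the limit of ratios of determinants of finite sections.

Write $y_n=\alpha_n+z\beta_n$, $zy_{n-1}=z\alpha_n+\beta_n$. The recurrence becomes $(\alpha_n,\beta_n)^\top=M_n(\alpha_{n-1},\beta_{n-1})^\top$, where
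\begin{gather*}
M_n=M_*+\omega\,e\,\ell_n, \qquad M_*=\diag(1,z^2), \qquad \omega=\frac z{1-z^2}, \\
e=(1,-z)^\top, \qquad \ell_n=-b_n(1,z)+(1-a_{n-1}^2)(z,1).
\end{gather*}
So $L$ is the $(1,1)$ entry of the product of the $M_n$. If $M_I$ is the product over a block, then $|L|\le\prod_I\|M_I\|$.
By continuity of $L$ in the trace norm, this inequality holds for all $J$. Define
\begin{gather*}
q_I(z):=\sum_{n\in I}\bigl(-b_n+z(1-a_{n-1}^2)\bigr), \qquad \omega_I:=\frac z{1+\ka_I-z^2}, \\
\widetilde L:=L\exp\Bigl(-\sum_Iq_I\omega_I\Bigr).
\end{gather*}
Fix a block and put $\ka=\ka_I$, $x=2\ka|\omega|\asymp\ka/r$. We have $|q_I|\le\ka$ and $|1+\ka-z^2|\ge\max(\ka,r)$, so
\begin{equation}\label{reg}
|q_I\omega_I|\le\min(1,\ka/r), \qquad |q_I(\omega-\omega_I)|\le\ka^2/r^2.
\end{equation}
We bound $\log\|M_I\|-\re(q_I\omega_I)$ by the corresponding term of \eqref{detb}.

Let $\ka>r$. Since $|\omega\ell_nM_*^ke|\le(k+1)\delta_n$, expansion of the product gives
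$$ \|M_{I'}\|\le1+2|\omega|\sum_{p\ge1}\frac{\ka_{I'}^p|I'|^{p-1}}{p!}\le1+2x. $$
Hence $\|M_I\|\le(1+2x)^2$, and \eqref{reg} gives the required bound $C\sqrt{\ka/r}$.

Let $\ka\le r$. The expansion now gives $M_I=M_*^{|I|}+O(x)$ and $(M_I)_{11}=1+q_I\omega+O(x^2)$. Put $\g:=1-|z|^{4|I|}$. As $|I|\ge1/\ka$, we have
$\g\ge c\min(1,s/\ka)$. Furthermore,
$$ M_I^*M_I=\begin{bmatrix}1+2\re(q_I\omega)+O(x^2)&O(x)\\ O(x)&1-\g+O(x)\end{bmatrix}. $$
If $x/\g$ is small, the largest eigenvalue exceeds the $(1,1)$ entry by $O(x^2/\g)$. In any case it is at most $1+O(x)$. Therefore
$$ \log\|M_I\|-\re(q_I\omega)\le Cx\min\Bigl\{1,\frac x\g\Bigr\}\le C\,\frac\ka r\min\Bigl\{1,\ \frac\ka r+\frac{\ka^2}{rs}\Bigr\}. $$
It remains to use \eqref{reg} and $s\le r$.
\end{proof}

\section{Jensen's formula and the Lieb--Thirring inequality}\label{s2}

For $|z|\ge1/2$ we have $d_0=r^2/|z|$, $|\l^2-4|^{1/2}\asymp r$ and $d\asymp rs$ (see \cite[Lemma 7]{HK}). Hence
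$d/|\l^2-4|^{1/2}\asymp s$ and $\theta\asymp s/r$. For $i\ge0$ put
$$ R_i:=\{z\in\overline\bd:\ 2^{-i}<r(z)\le2^{1-i}\}, $$
and let $\mathcal Z_i$ be the set of zeros of $L$ in $R_i$ with $|z|\ge1/2$.

\begin{proposition}\label{jen}
Let $0\le\ep_i\le(i+1)^{-2}$ for $i=0,\ldots,n$. Then
$$ \sum_{i=0}^n\ \sum_{z\in\mathcal Z_i,\ \theta\ge\ep_i}s(z)\le
C\sum_I\ka_I\Bigl(1+\sum_{i\le n,\ 2^i\ka_I\le1}\min\Bigl\{1,\frac{2^i\ka_I}{\sqrt{\ep_i}}\Bigr\}\Bigr). $$
\end{proposition}

\begin{proof}
By a limit passage we may assume that all $\ep_i>0$. For $i\le n+1$ let $\ep_i':=\min\{\ep_j:\ |j-i|\le1,\ 0\le j\le n\}$. Let $h$ be the Poisson integral
of the function equal to $\ep_i'2^{-i}$ on $\bt\cap R_i$, $i\le n+1$, and to $2^{-n}$ on the rest of $\bt$. Then
\begin{equation}\label{hb}
c\,\ep_i'2^{-i}\le h(z)\le2\ep_i2^{-i}+Cs(z), \qquad z\in R_i, \quad i\le n.
\end{equation}
The lower bound holds since $\bt\cap R_i$ has harmonic measure at least $c$ at $z$. The arcs $\bt\cap R_j$ with $|j-i|\le1$ contribute at most $2\ep_i2^{-i}$.
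For all other $\zeta\in\bt$ we have $|z-\zeta|\ge\frac12\max(r(z),r(\zeta))$. So the remaining arcs contribute at most $Cs(1+\sum_j\ep_j')\le Cs$.
Note also that $h\le1$, and that $h\ge c2^{-n}$ when $r\le2^{-n-1}$.

By \eqref{hb}, $h\le Cs$ at the zeros under consideration. Fix an absolute $c_0\in(0,\log2)$ so that $c_0h\le s/2$ there, and put
$$ \Omega:=\{z\in\bd:\ \log(1/|z|)>c_0h(z)\}. $$
This set contains $\{|z|\le1/2\}$ and is relatively compact in $\bd$. It is connected by the maximum principle. Its Green function with pole at $0$ is
$\log(1/|z|)-c_0h$, which is at least $s/2$ at our zeros. Let $\omega_\Omega$ be the harmonic measure of $\Omega$ at $0$. By Jensen's formula, the sum in question does not exceed
$2\int\log|\widetilde L|\,d\omega_\Omega$.

Comparison with the harmonic measure of $\bt\cap\{r\le2\rho\}$ in $\bd$ shows that $\omega_\Omega\{r\le\rho\}\le C\rho$. On $\partial\Omega$ we have $r\ge s\asymp h$, so
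$r\ge c2^{-n}$. By \eqref{detb}, the part of $\partial\Omega$ with $r\le2^{-n}$ contributes at most $C\Delta$. On $\partial\Omega\cap R_i$, $i\le n$, we have $s\ge c\ep_i'2^{-i}$,
and the contribution is at most
$$ C\sum_I\ka_I\min\bigl\{(2^i\ka_I)^{-1/2},\ 1,\ 2^i\ka_I/\sqrt{\ep_i'}\bigr\}. $$
For each $I$ the minima with $2^i\ka_I>1/2$ have a bounded sum over $i$. In the other terms $\ep_i'$ is one of $\ep_{i-1},\ep_i,\ep_{i+1}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: the upper bound]
Let $K_1=K_1(w)$ and $K_2=K_2(w)$ be finite. An eigenvalue with $|z|<1/2$ contributes at most $CK_2d(\l)$ to \eqref{lt}.
By Hansmann's inequality $\sum d(\l)\le\|J-J_0\|_1$ \cite{H}, all such eigenvalues contribute at most $CK_2\Delta$.

On $\mathcal Z_i$ we have $d_0\le t_i:=8\cdot4^{-i}$, and
\begin{equation}\label{wi}
w(t_i,1)\le CK_2/\log(i+2).
\end{equation}
For $0<y<w(8,1)$ let $n(y)$ be the last index with $w(t_i,1)>y$. For $i\le n(y)$ put $\theta_i(y):=\inf\{\theta:\ w(t_i,\theta)>y\}$.
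We apply Proposition \ref{jen} with $n=n(y)$, $\ep_i=\min\{\theta_i(y),(i+1)^{-2}\}$, and integrate in $y$. We use the inequality
$$ \min\{1,\sqrt{a/\theta}\}\le2\sum_{j\ge0}2^{-j}\,\mathbf 1_{\{\theta<4^ja\}} $$
and the fact that $\theta_i(y)<\tau$ implies $y<w(t_i,\min(1,\tau))$. This gives
$$ \sum_i\sum_{z\in\mathcal Z_i}s\,w(d_0,\theta)\le C\sum_I\ka_I\Bigl(K_2+X(\ka_I)+\sum_{j\ge0}2^{-j}X_j(\ka_I)\Bigr), $$
where
\begin{align*}
X(\ka)&:=\sum_{2^i\ka\le1}w(t_i,1)\min\{1,(i+1)2^i\ka\}, \\
X_j(\ka)&:=\sum_{2^i\ka\le1}w\bigl(t_i,\min\{1,4^{i+j}\ka^2\}\bigr).
\end{align*}

Let $l$ be the last index with $2^l\ka\le1$. The numbers $\min\{1,(i+1)2^{i-l}\}$ add up to $O(\log(l+2))$ over $l/2\le i\le l$, and to $O(1)$ over $i<l/2$.
So $X(\ka)\le CK_2$ by \eqref{wi}.

To estimate $X_j$, put $h=32\cdot4^j\ka^2$. For all but at most $j+4$ of the indices in the sum we have $[t_i,4t_i]\subset[h,1]$, and then the $i$th term is at most
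$w(t,h/t)$ for all $t\in[t_i,4t_i]$. Thus $X_j(\ka)\le K_1+C(j+4)K_2$. Since $\sum\ka_I=\Delta$, we obtain $K(w)\le C(K_1+K_2)$.
\end{proof}

\section{Finite Jacobi matrices with prescribed distribution of eigenvalues}\label{s3}

A {\it word} is a finite sequence $Z=(a_0,b_1,a_1,\ldots,a_{N-1},b_N)$ of complex numbers with $a_j\ne0$. The same letter denotes the symmetric Jacobi matrix
with diagonal $b_1,\ldots,b_N$ and off-diagonal $a_1,\ldots,a_{N-1}$. Put $\Delta(Z):=\sum_{j=1}^N(|b_j|+|1-a_{j-1}^2|)$ and
\begin{gather*}
\mB(b)=\begin{bmatrix}\l-b&-1\\1&0\end{bmatrix}, \qquad \mD(a)=\begin{bmatrix}1/a&0\\0&a\end{bmatrix}, \qquad
\mS=\begin{bmatrix}0&i\\i&0\end{bmatrix}, \\
\mU(x)=\begin{bmatrix}1&x\\0&1\end{bmatrix}, \qquad \mL(x)=\begin{bmatrix}1&0\\x&1\end{bmatrix}.
\end{gather*}
The transfer matrix $T_Z:=\mD(a_0)\mB(b_1)\cdots\mD(a_{N-1})\mB(b_N)$ has determinant $1$, and
$$ F_Z:=(T_Z)_{11}=\frac{\det(\l-Z)}{a_0\cdots a_{N-1}}, \qquad m_Z:=\frac{(T_Z)_{21}}{F_Z}=a_0^2\,\bigl((\l-Z)^{-1}\bigr)_{11}. $$
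Reversing the order of the factors turns $T$ into $T^\sharp:=\diag(1,-1)\,T^\top\diag(1,-1)$. Note also that $\mU(x)\mB(b)=\mB(b-x)$ and $\mB(b)\mL(x)=\mB(b+x)$.

Let $\cd:=\{|\l|<4\}$. A continuous subharmonic function $u\ge0$ in $\cd$ is {\it realizable at cost} $E$ if there are words $Z_k$ with uniformly bounded entries and numbers
$t_k\to0+$ such that
$$ t_k\log|F_{Z_k}|\to u \ \text{ and } \ t_k\log\|T_{Z_k}\|\to u \ \text{ in } L^1(\cd), \qquad \limsup_k\,t_k\Delta(Z_k)\le E. $$
Then the eigenvalue counting measures of $Z_k$, multiplied by $t_k$, converge in $\cd$ to the Riesz measure of $u$.
For $\ell\ge0$ the function $\ell u$ is realizable at cost $\ell E$. Let $g(\l):=\log(1/|z|)$ be the Green function of $\overline\bc\setminus[-2,2]$ with pole at infinity,
extended by zero to $[-2,2]$. The words with $a_j=1$, $b_j=b$ show that $g(\l-b)$ is realizable at cost $|b|$.

The goal of this section is the following rule.

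\begin{proposition}\label{glue}
Let $u_1,u_2$ be realizable at costs $E_1,E_2$, and let $u\ge0$ be continuous and subharmonic in $\cd$. Assume that
\begin{enumerate}
\item[(a)] $(u-u_2)_+=u_1$;
\item[(b)] $u-u_2$ is subharmonic on $\{u>0\}$;
\item[(c)] $f:=u_1+u_2-u$ extends to a function harmonic for $3<|\l|\le\infty$.
\end{enumerate}
Then $u$ is realizable at cost $E_1+E_2+C'f(\infty)$, where $C'$ depends only on the bound for the entries of the words realizing $u_1$ and $u_2$.
\end{proposition}

The idea is to join a word to the mirror image of an almost identical word, through a piece whose transfer matrix is very close to $\mS$. The eigenvalue equation then nearly
degenerates, as it does for the well-known complex point interactions whose spectrum fills the plane. Exponentially small changes of the entries suffice to move the eigenvalues.

We write $U^\mu(\l)=\int\log|\l-\zeta|\,d\mu(\zeta)$. We use two standard facts \cite[Theorems 3.2.12 and 3.2.13]{Ho}. First, a sequence of subharmonic functions in a domain which is locally
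uniformly bounded above either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$. Second (Hartogs' lemma), if $v_k\to v$ in $L^1_{loc}$ and all these functions are subharmonic,
then $\limsup_k\max_X(v_k-\phi)\le\max_X(v-\phi)$ for compact $X$ and continuous $\phi$.

\begin{lemma}\label{swap}
Let $R\ge1$. For all large $n$ there is a word $W$ with $8(n+1)$ diagonal entries, with $a_0=1$ and all entries bounded by $CR$, such that $\|T_W-\mS\|\le e^{-n}$ for $|\l|\le R$.
\end{lemma}

\begin{proof}
Consider the word with $a_0=1$ and
$$ b_j=\frac{2j-1-n}n \quad (1\le j\le n), \qquad a_j=\frac{i\sqrt{j(n-j)}}n \quad (1\le j<n). $$
Its matrix is nilpotent, being the image of the nilpotent matrix $\frac1n\left[\begin{smallmatrix}-1&i\\i&1\end{smallmatrix}\right]$ in the $n$-dimensional irreducible representation of $\mathfrak{sl}_2$.
So its transfer matrix $T$ satisfies, modulo $\l^n$,
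$$ T\equiv\begin{bmatrix}0&-p\\q&*\end{bmatrix}, \qquad T^\sharp\equiv\begin{bmatrix}0&-q\\p&*\end{bmatrix}, \qquad pq\equiv1. $$
Hence $T_1:=\mB(0)T\mB(0)T^\sharp\equiv\mU(*)$, and $T_2:=T_1\mD(i)T_1\equiv\mD(i)$. Consequently,
$$ T_3:=\mU(1)T_2\mL(1)\,\mD(-i)\,\mU(1)T_2\equiv\mU(1)\mL(-1)\mU(1)\mD(i)=\mS. $$
The factors $\mU(1)$, $\mL(1)$ are absorbed by the adjacent factors $\mB$. So $T_3$ is the transfer matrix of a word with $a_0=1$ and bounded entries.

Since $\prod|a_j|=n!/n^n\ge e^{-n}$, we have $\|T_3\|\le C^n$ for $|\l|\le1$. By the Schwarz lemma, $\|T_3-\mS\|\le(C|\l|)^n$ there.
Multiply all entries except $a_0$ by $y=C_1R$. The transfer matrix becomes $\mD(y^{-1/2})T_3(\l/y)\mD(y^{-1/2})$. As $\mD(a)\mS\mD(a)=\mS$, it differs from $\mS$ by at most $y(C/C_1)^n$ for $|\l|\le R$.
It remains to take $C_1$ large.
\end{proof}

We next prove a version of Proposition \ref{glue} for periodic matrices. Let $Z_1,Z_2$ be words with entries bounded by $R/10$, $R\ge10$, and let $t_1,t_2>0$.
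Let $\g_i:=t_i\,g(\tr T_{Z_i})$, which is $t_i$ times the logarithm of the spectral radius of $T_{Z_i}$. Let $\Sigma_i$ be the set of $\l$ for which $\tr T_{Z_i}\in[-2,2]$ or
an off-diagonal entry of $T_{Z_i}$ vanishes. It is compact, has zero area, and carries the Riesz measure of $\g_i$. Let $\nu$ be the Riesz measure of $\g:=\g_1+\g_2$.

\begin{lemma}\label{per}
Let $\mathcal Q$ be a finite union of disjoint closed disks in $\cd$ with $\nu(\partial\mathcal Q)=0$, and let $\mu:=\nu|_{\mathcal Q}$.
Let $\sigma$ be a positive measure of the same mass with compact support in $\cd$, and let $\delta>0$. Put
$$ f:=U^\mu-U^\sigma+\delta, \qquad v:=\g-f, \qquad f_*:=\max_{|\l|=R}f\ge\delta. $$
Assume that each disk $Q$ of $\mathcal Q$ is of one of two types:
$$ {\rm(I)}\ \ v<0 \text{ on }\partial Q; \qquad\quad {\rm(II)}\ \ v<\g_2 \text{ on }\partial Q,\ \text{ and } Q\cap\Sigma_2=\emptyset. $$
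Then there are words $\widehat Z=\widehat Z_M$ with entries bounded by $CR$ such that, as $M\to\infty$,
\begin{gather*}
\frac{\log|F_{\widehat Z}|}{2M}\to v, \qquad \frac{\log\|T_{\widehat Z}\|}{2M}\to v_+ \qquad\text{in }L^1(\cd), \\
\limsup\frac{\Delta(\widehat Z)}{2M}\le t_1\Delta(Z_1)+t_2\Delta(Z_2)+CR^2f_*.
\end{gather*}
\end{lemma}

\begin{proof}
Below, the $O$ and $o$ terms may depend on the data of the lemma, but are uniform in all other parameters. The function $v$ is subharmonic. By upper semicontinuity there is
$\ep\in(0,\delta)$ such that $v<-2\ep$, respectively $v<\g_2-2\ep$, in a neighborhood of each circle $\partial Q$.

\smallskip
{\it Step 1. A reference word and its perturbations.}
Let $M_i=\lfloor t_iM\rfloor$, and let $Y=(a_0,b_1,\ldots,b_N)$ be the word with the transfer matrix
$$ T=T_{Z_1}^{M_1}\,\mD(a)\,T_{Z_2}^{M_2}, \qquad |a|=1. $$
Let $x$ be the number of diagonal entries in its first part, and write $F=F_Y$, $m=m_Y$.
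Locally uniformly off $\Sigma_i$ we have $T_{Z_i}^{M_i}=\zeta_i^{M_i}(\Pi_i+o(1))$, where $\zeta_i$ is the larger eigenvalue and $\Pi_i$ is its spectral projection. Here $(\Pi_i)_{11}\ne0$,
since the off-diagonal entries of $T_{Z_i}$ are nonzero. So for all but countably many $a$, the analytic function $(\Pi_1\mD(a)\Pi_2)_{11}$ does not vanish identically on any
component of $\bc\setminus(\Sigma_1\cup\Sigma_2)$. Fix such an $a$. Then $M^{-1}\log|F|\to\g$ almost everywhere.

For $\xi\in\bc^{2N}$ with $\|\xi\|_\infty\le e^{-\ep M}$ let $Y'$ be the word with
$$ a_j'=a_je^{\xi_j}, \qquad b_{j+1}'=b_{j+1}+\xi_{N+j}, \qquad 0\le j<N. $$
In this proof primes always refer to $Y'$. Both matrices have norm less than $R/2$, so $m$ and $m'$ are $O(1)$ on $|\l|=R$.

Let $T_{j,k}:=\mD(a_j)\mB(b_{j+1})\cdots\mD(a_{k-1})\mB(b_k)$. Let $\Gamma_j(\l)$ be linear in $j$ on $[0,x]$ and on $[x,N]$, with $\Gamma_0=0$, $\Gamma_x=M\g_1$, $\Gamma_N=M\g$.
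For $|\l|\le R$ and large $M$,
\begin{equation}\label{up}
\|T_{j,k}\|\le O(M^2)\,e^{\Gamma_k-\Gamma_j}, \qquad \|T_{j,k}'-T_{j,k}\|\le e^{\Gamma_k-\Gamma_j-\ep M/2}.
\end{equation}
The first bound follows from $\|T_{Z_i}^p\|\le O(p+1)|\zeta_i|^p$. The second follows from the first by expanding in the perturbation, since each perturbed factor brings in $O(M^3e^{-\ep M})$.
Hence, for any choice of $\xi=\xi(M)$, also $M^{-1}\log|F'|\to\g$ almost everywhere and in $L^1_{loc}$ on $|\l|<R$. The zero counting measures of $F$ and $F'$, divided by $M$, tend to $\nu$.

After changing the radii of the disks by $o(1)$ we may assume that
\begin{equation}\label{low}
|F|\ge e^{M\g-o(M)} \qquad\text{on }\ \partial\mathcal Q\cup\{|\l|=R\}.
\end{equation}
Indeed, split the logarithmic kernel as $\log\max(|\cdot|,\rho)-\log_+(\rho/|\cdot|)$. The first part of $M^{-1}\log|F|$ converges uniformly to a function which is at least $\g$.
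The second part vanishes on $|\l|=R$. Its maximum modulus over a circle with a fixed center has integral $O(\rho)$ with respect to the radius. So this maximum is $O(\sqrt\rho)$ for some radius
within $\sqrt\rho$ of the given one. Now let $\rho\to0$ slowly.

By \eqref{up}, the bound \eqref{low} holds for $F'$ too. By Rouch\'e's theorem, $F$ and $F'$ have equally many zeros in $\mathcal Q$.
Write $\det(\l-Y)=P_{in}P_{out}$, where the monic factors have their zeros inside and outside $\mathcal Q$. The corresponding factors $P_{in}'$, $P_{out}'$ are holomorphic in $\xi$.

\smallskip
{\it Step 2. The equation for $\xi$.}
Choose a monic polynomial $P$ of degree $2\deg P_{in}$, with zeros in a fixed compact subset of $\cd$, whose zero counting measure divided by $2M$ tends to $\sigma$. Put
$$ \Xi:=\frac P{P_{in}P_{in}'}, \qquad \eta:=e^{-2\delta M}, \qquad n:=\lceil3f_*M\rceil. $$
Then $\Xi(\infty)=1$, and $(2M)^{-1}\log|\eta\,\Xi|\to-f$ uniformly on $|\l|=R$. Also, $FF'\Xi$ is a polynomial, and
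\begin{equation}\label{conv}
(2M)^{-1}\log|\eta FF'\Xi|\to v \qquad\text{in }L^1(\cd).
\end{equation}

Take $W$ from Lemma \ref{swap}, and let $\widehat Z$ be the word with the transfer matrix
$$ \widehat T=T^\sharp\,\mU(\eta)\,T_W\,T'. $$
Its entries and $\Delta(\widehat Z)$ obey the stated bounds. The matrix polynomial $\mE:=-i\,\mU(\eta)(T_W-\mS)$ has norm at most $2e^{-n}$ for $|\l|\le R$. A direct computation gives
$\widehat T_{11}=iFF'\Theta_1$, where
$$ \Theta_\tau:=m'-m+\tau\eta+\tau\,(1,-m)\,\mE\,(1,m')^\top, \qquad 0\le\tau\le1. $$
Let $\mathcal R_\tau(\xi)\in\bc^{2N}$ be the remainder of the polynomial $FF'\Theta_\tau$ on division by $PP_{out}P_{out}'$, which is monic of degree $2N$.
It is jointly continuous, and holomorphic in $\xi$. We want to solve $\mathcal R_1(\xi)=0$.

\smallskip
{\it Step 3. An a priori bound.}
Assume that $\mathcal R_\tau(\xi)=0$. We claim that
\begin{equation}\label{apr}
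\|\xi\|_\infty\le e^{-2\ep M+o(M)}.
\end{equation}
By assumption, $\Theta_\tau=q\,\Xi$ with a polynomial $q$. Write $q$ as the Cauchy integral of $\Theta_\tau/\Xi$ over $|\l|=R$. The term $(m'-m)/\Xi$ is analytic outside this circle and vanishes at infinity,
so it drops out. The term $\tau\eta/\Xi$ gives $\tau\eta$. The last term is at most $\eta\,e^{-n+2Mf_*+o(M)}$. Thus
\begin{equation}\label{q}
q=\eta(\tau+o(1)) \qquad\text{uniformly in }\cd.
\end{equation}
By \eqref{conv}, Hartogs' lemma and \eqref{low}, we have on $\partial Q$
\begin{equation}\label{theta}
|\Theta_\tau|\le e^{-2\ep M+o(M)}\cdot\begin{cases}e^{-2M\g},&Q\text{ of type (I)},\\ e^{-2M\g_1},&Q\text{ of type (II)}.\end{cases}
\end{equation}

We now recover $\xi$ from $m'-m$. Set $a_N=a_N'=1$ and
$$ \p_j:=(T_{0,j})_{11}/a_j, \qquad F_j:=(T_{j,N})_{11}, \qquad \p_{-1}=F_{N+1}=0. $$
The sequences $\p_{j-1}$ and $F_j$ solve $a_{j-1}y_{j-1}+b_jy_j+a_jy_{j+1}=\l y_j$, and their Wronskian is $F$. Therefore
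\begin{equation}\label{div}
F\ \text{ divides }\ \p_kF_l-\p_{l-1}F_{k+1} \qquad\text{for all }k,l.
\end{equation}
The $\p_j$ are the orthonormal polynomials of $Y$, that is, $\frac1{2\pi i}\oint m\p_j\p_k\,d\l=\delta_{jk}$ for $j<N$, $k\le N$. Put
$$ I_{k,j}:=\frac1{2\pi i}\oint_{|\l|=R}(m'-m)\,\p_k\p_j'\,d\l, \qquad \chi_j:=\xi_0+\dots+\xi_j. $$
Comparing the two leading coefficients of the polynomials, we find for $0\le j<N$
$$ I_{j,j}=2\sinh\chi_j, \qquad I_{j+1,j}=\frac{e^{\chi_j}}{a_j}\sum_{l\le j+1}(b_l'-b_l). $$
So it suffices to bound $I_{k,j}$, $k\in\{j,j+1\}$, by the right side of \eqref{apr}.

First we replace $m'-m$ by $\Theta_\tau$ in $I_{k,j}$. The constant $\tau\eta$ contributes nothing. By \eqref{div} with $l=1$, the vector $\p_k(1,-m)$ is a polynomial vector plus $(0,-F_{k+1}/F)$.
On $|\l|=R$ these two parts are bounded by $e^{\Gamma_k+o(M)}$ and $e^{-\Gamma_k+o(M)}$. The same holds for $\p_j'(1,m')^\top$. The product of $\mE$ with the two polynomial parts integrates to zero.
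So the error of the replacement is at most $e^{-n+o(M)}\le e^{-2\ep M}$.

All poles of $\Theta_\tau=q\,\Xi$ lie in $\mathcal Q$, so it remains to bound $\oint_{\partial Q}\Theta_\tau\p_k\p_j'\,d\l$ for each disk. If $Q$ is of type (I), or if $j<x$, the bound follows from
\eqref{up} and \eqref{theta}. Let $Q$ be of type (II) and $j\ge x$. Since $Q\cap\Sigma_2=\emptyset$, we have $|F_x|,|F_x'|\ge e^{M\g_2-O(1)}$ throughout $Q$. Put
$$ \psi_k:=\p_{x-1}F_{k+1}/F_x, $$
and define $\psi_j'$ in the same way. By \eqref{div} with $l=x$, the function $\Theta_\tau(\p_k-\psi_k)(\p_j'-\psi_j')$ is analytic in $Q$. Hence we may replace $\p_k\p_j'$ in the integral by
$\p_k\psi_j'+\psi_k\p_j'-\psi_k\psi_j'$. By \eqref{up}, $|\p_k|\le e^{\Gamma_k+o(M)}$ and $|\psi_k|\le e^{2\Gamma_x-\Gamma_k+o(M)}$, and likewise with primes.
So the new expression is at most $e^{2M\g_1+o(M)}$, and \eqref{theta} yields \eqref{apr}.

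\smallskip
{\it Step 4. Conclusion.}
By \eqref{apr}, for large $M$ no $\mathcal R_\tau$ vanishes on the boundary of the polydisk $\|\xi\|_\infty\le e^{-\ep M}$. The holomorphic map $\mathcal R_0$ vanishes at $\xi=0$, so its Brouwer degree is positive.
By homotopy invariance, $\mathcal R_1$ has a zero. For this $\xi$ we have $\widehat T_{11}=iqFF'\Xi$, and \eqref{conv}, \eqref{q} give the first limit relation.

For the second one write $T=\mL(m)\diag(F,1/F)\mU(T_{12}/F)$, and similarly for $T'$. For almost every $\l\in\cd$ the triangular factors have norm $e^{o(M)}$, and $|F|,|F'|=e^{M\g+o(M)}$.
Up to the two outer triangular factors, $\widehat T$ equals $\diag(F,1/F)\,\mathsf N\,\diag(F',1/F')$, where $\|\mathsf N\|\le e^{o(M)}$ and $FF'\mathsf N_{11}=\widehat T_{11}$. As $\g\ge0$,
$$ \max(1,|\widehat T_{11}|)\le\|\widehat T\|\le e^{o(M)}\max(1,|\widehat T_{11}|) $$
for such $\l$. Since $\log\|\widehat T\|=O(M)$ in $\cd$, dominated convergence finishes the proof.
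\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
Let $Z_{i,k}$, $t_{i,k}$ realize $u_i$. Define $\g_{i,k}$, $\Sigma_{i,k}$ as above, and let $\nu_{i,k}$, $\nu_i$ be the Riesz measures of $\g_{i,k}$, $u_i$. We first adjust these words.

Replacing $a_0$ by $a_0e^{i\phi}$ turns $\tr T$ into $e^{-i\phi}T_{11}+e^{i\phi}T_{22}$. The mean of the logarithm of its modulus over $\phi$ is at least $\log|T_{11}|$.
The spectral radius lies between $|\tr T|/2$ and $\|T\|$. So for a suitable choice of phases $\g_{i,k}\to u_i$ in $L^1(\cd)$. Next, adding a constant to the diagonal of $Z_{2,k}$ translates $\Sigma_{2,k}$.
By Fubini's theorem, an arbitrarily small translation gives $\nu_{1,k}(\Sigma_{2,k})=0$. Neither adjustment affects the costs.

Consider the compact sets
$$ X_2:=\{|\l|\le3:\ u=0\}\ \subset\ X_1:=\{|\l|\le3:\ u\le u_2\}. $$
Put $\mu:=\nu_1|_{X_1}+\nu_2|_{X_2}$, and let $\sigma$ be $\mu$ minus the Riesz charge of $f$. By (a), $f=(u_2-u)_+$ in $\cd$. So by (c), $\sigma$ vanishes off $X_1$.
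On $X_2$ it is the Riesz measure of $u$, and on $X_1\setminus X_2$ it is that of $u-u_2$. Hence $\sigma\ge0$ by (b). By (c), the masses of $\mu$ and $\sigma$ agree, $f(\infty)\ge0$, and
$f=U^\mu-U^\sigma+f(\infty)$.

Let $O_{i,k}$ be the open $\rho_k$-neighborhood of $X_i$, where $\rho_k\to0$ so slowly that $\nu_{i,k}|_{O_{i,k}}\to\nu_i|_{X_i}$. We use the Vitali covering theorem for Radon measures,
with disks whose boundaries carry no mass. Choose finitely many disjoint closed disks in $O_{2,k}$ which cover it up to a set of $(\nu_{1,k}+\nu_{2,k})$-measure at most $1/k$. Then add finitely many
disks in $O_{1,k}\setminus\Sigma_{2,k}$, keeping the family disjoint, so that $O_{1,k}$ is covered up to $\nu_{1,k}$-measure at most $1/k$. The added disks carry no mass of $\nu_{2,k}$. So the restriction $\mu_k$ of
$\nu_{1,k}+\nu_{2,k}$ to all the disks tends to $\mu$. Let $\sigma_k$ be the multiple of $\sigma$ with the same mass as $\mu_k$. (If $\mu=0$, we take no disks.)

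The functions
$$ v_k:=\g_{1,k}+\g_{2,k}-U^{\mu_k}+U^{\sigma_k}-f(\infty) $$
are subharmonic and tend to $u$ in $L^1(\cd)$. By Hartogs' lemma, $v_k\le u+o(1)$ locally uniformly. In particular, $v_k\le o(1)$ on $O_{2,k}$.
For fixed $\alpha>0$ and large $k$, the function $v_k-\g_{2,k}$ is subharmonic on $\{u>\alpha\}$, because this set misses $O_{2,k}$. Hence $v_k-\g_{2,k}\le u-u_2+o(1)\le o(1)$ on $O_{1,k}\cap\{u\ge2\alpha\}$.
On the rest of $O_{1,k}$ we have $v_k-\g_{2,k}\le v_k\le2\alpha+o(1)$. As $\alpha$ is arbitrary, $v_k\le\g_{2,k}+o(1)$ on $O_{1,k}$.

Thus Lemma \ref{per} applies for each large $k$, with $R$ independent of $k$ and a suitable $\delta=\delta_k\to f(\infty)$. The first disks are of type (I) and the added ones of type (II). The numbers $f_*$ tend to $\max_{|\l|=R}f$,
which is at most $Cf(\infty)$ by Harnack's inequality. Since $u_+=u$, a diagonal sequence of the words $\widehat Z$ realizes $u$.
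\end{proof}

\section{Step potentials and the lower bounds}\label{s4}

We use the coordinate
$$ k=i\,\frac{1-z}{1+z}\,, \qquad \l=\l(k)=2\,\frac{1-k^2}{1+k^2}\,. $$
It maps $\overline\bc\setminus[-2,2]$ onto the upper half-plane, $\l=2$ to $k=0$, and $\l=\infty$ to $k=i$. Subharmonicity and the argument $\infty$ always refer to the variable $\l$.
The Green function $G(k,k')=\log|(k-\overline{k'})/(k-k')|$ satisfies
\begin{equation}\label{green}
\frac{2\im k\,\im k'}{|k-\overline{k'}|^2}\le G(k,k')\le\frac{2\im k\,\im k'}{|k-k'|^2}\,,
\end{equation}
and $g=G(\cdot,i)$. Put $H:=\im k/|k|^2$ and $N_r:=\{\l:\ |k|\le r\}$. We often use that a continuous nonnegative function is subharmonic if it is subharmonic where it is positive.

For $0<r\le1/10$ let $\cp_r$ be the class of continuous functions $D\ge0$ on $\overline\bc$ which vanish on $[-2,2]$, are superharmonic off $[-2,2]$, and are harmonic off $[-2,2]\cup N_r$.
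Such a $D$ is the Green potential of a positive measure $\nu$ on $N_r$, and $D(\infty)=\int g\,d\nu$. If $\nu$ is a distribution of eigenvalues, $D(\infty)$ is comparable to their sum in \eqref{lt} with $w=1$.

We say that ${\bf P}(r,p)$ holds if there is a continuous subharmonic function $\Phi\ge0$ on $\bc$, with $\Phi\le r^{-2}g$ on $N_r$, such that the following is true.

\begin{quote}
For every $D\in\cp_r$ and every $\ell$ with $D\le\ell g$ outside $N_r$, the function $\bigl(\ell g-D+D(\infty)\Phi\bigr)_+$ is realizable at cost $pD(\infty)$.
\end{quote}

Thus $p$ is the price of placing eigenvalues in $N_r$, and $\Phi$ accounts for the other eigenvalues created on the way. Apply Proposition \ref{glue} with $u_1=0$, $u_2=\ell g$, $u=(\ell g-D)_+$, so that $f=\min(D,\ell g)$.
This gives ${\bf P}(1/10,p_0)$ with $\Phi=0$ and an absolute constant $p_0$. We now show that the price drops as $r$ decreases.

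\begin{proposition}\label{iter}
There are absolute constants $A_0,C_0$ such that, for $A\ge A_0$ and $p\ge C_0/\log A$, property ${\bf P}(r,p)$ implies ${\bf P}(rA^{-3},\,p-A^{-C_0})$.
\end{proposition}

\begin{proof}
Put $\rho=r/A$, $\ka=r/A^2$, $r'=r/A^3$, with $A$ large. We start from a step potential of cost $O(\ka^2)$ whose eigenvalues have $\int g\,d\nu\ge c\ka^2\log A$. Then we carry them into $N_{r'}$ in $O(\log A)$ moves.

\smallskip
{\it Step 1. The step potential.}
By \eqref{green}, the function $u_*:=(g-12\ka^2H)_+$ vanishes on $N_{2\ka}$ and equals $g-12\ka^2H$ outside $N_{3\ka}$. Put $v_0(\l):=u_*(\l+i\ka^2)$.
It vanishes on $N_\ka$ and on $[-2,2]-i\ka^2$. By Proposition \ref{glue} with $u_1=0$ and $u_2=g(\l+i\ka^2)$, it is realizable at cost $C\ka^2$.

Consider the segment
$$ S_0:=\{\l(x)-i\ka^2:\ 10\ka\le x\le\rho/2\}. $$
The Riesz measure of $v_0$ on $S_0$ is $\pi^{-1}\bigl(2(1+x^2)^{-1}-12\ka^2x^{-2}\bigr)dx\asymp dx$. Let $D_0$ be the Green potential of this measure. The points of $S_0$ have coordinates
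$k=x+i\ka^2(1+\vartheta)/(8x)$ with $|\vartheta|\le1/2$. So on $S_0$
\begin{equation}\label{s0}
9\ka\le\re k\le\rho, \qquad \im k\le\re k/100, \qquad g\asymp\ka^2/x.
\end{equation}
It follows that
\begin{equation}\label{gain}
D_0(\infty)\ge c\,\ka^2\log A.
\end{equation}
Since $G(k,k')=\frac12\log(1+4\im k\im k'/|k-k'|^2)$, on $S_0$ we have
$$ D_0\le C\int_{\mathbb R}\log(1+C\ka^2/t^2)\,dt\le C\ka\le CAg. $$
The potential $D_0$ is continuous, so $D_0\le CAg$ everywhere by the maximum principle. The function $\Psi:=v_0+D_0\ge0$ is subharmonic on $\bc$. For $\ka\le|k|\le r$ we have
$v_0\le g(\l+i\ka^2)\le C|k|$. Hence
\begin{equation}\label{psi}
\Psi\le CAg \qquad\text{on }\ S_0\cup N_\ka\cup\{|k|\le r,\ \im k\ge|k|/2\}.
\end{equation}

\smallskip
{\it Step 2. Auxiliary potentials.}
For $0<s\le\rho$ let
$$ k_s:=s(1+2i), \qquad G_s:=\frac{5s}2\min\{G(\cdot,k_s),5\}. $$
By \eqref{green} and the maximum principle,
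\begin{equation}\label{gs}
\begin{gathered}
G_s\le4g\ \text{ everywhere}, \qquad G_s\le g\ \text{ outside }N_{10s}, \qquad G_s(\infty)\le Cs^2, \\
G_s\ge10s\ge2g\ \text{ on }\{G(\cdot,k_s)\ge4\}.
\end{gathered}
\end{equation}
Moreover, $g-G_s$ is subharmonic on $\bc$. Indeed, the two sides of $[-2,2]$ correspond to $k=\pm st$, $t>0$, and the sum of the normal derivatives at these points is
$$ \frac4{1+s^2t^2}-\frac{20(5+t^2)}{25+6t^2+t^4}\,, $$
which is nonnegative for $s\le1/5$. Finally, on $S_0$ we have $|k-\overline{k_\rho}|^2\le5\rho^2-0.9\,\rho\re k$ by \eqref{s0}. So \eqref{green} gives
\begin{equation}\label{side}
G_\rho\ge(1-\im k)^2\Bigl(1+\frac{0.18\re k}\rho\Bigr)g\ge\Bigl(1+\frac1{2A}\Bigr)g \qquad\text{on }S_0.
\end{equation}

By scale invariance there is an absolute $q\in(1/2,1)$ such that $G(\cdot,k_{qs})\ge4$ on the circle $\{G(\cdot,k_s)=5\}$. Let $s_j:=q^{j-1}\rho$, and let $n\le C\log A$ be the first index with $s_n\le\ka/30$.
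Put $\ell_j:=8^jA^3$ for $j\ge1$, $L_0:=0$, and
$$ D_j:=\ell_jG_{s_j}, \qquad S_j:=\{G(\cdot,k_{s_j})=5\}, \qquad L_j:=4\ell_j, \qquad 1\le j\le n. $$

Now take $D\in\cp_{r'}$ and $\ell$ with $D\le\ell g$ outside $N_{r'}$. The case $D=0$ is trivial. By homogeneity we may assume that
$$ D(\infty)=c_*:=\ell_{n+1}\ka^2/5, \qquad\text{so that}\qquad A^3\ka^2\le c_*\le A^C\ka^2. $$
By \eqref{green}, $c_*H/3\le D\le5c_*H$ for $|k|\ge2r'$. Also, $H\le\ka^{-2}g$ outside $N_\ka$, and $H\ge g/(3|k|^2)$ in $N_\ka$. Therefore $D\le\ell_{n+1}g$ outside $N_\ka$.
On $S_n$, where $2r'\le|k|\le\ka/10$, we get $D\ge2\ell_{n+1}g$. Taking $|k|=2r'$ we get $\ell\ge c_*/(6r')^2\ge2\ell_{n+1}$. Put $D_{n+1}:=D$ and $L_{n+1}:=\ell$.

Let $I_0:=[-2,2]\cap N_\ka$. For $1\le j\le n+1$ we now have $L_j\ge L_{j-1}+\ell_j$ and
\begin{gather}
D_j\le\ell_jg\ \text{ outside }N_r, \qquad \ell_jg-D_j\ \text{ is subharmonic off }I_0, \label{c1}\\
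D_j>\Psi+\bigl(\ell_j+L_{j-1}+r^{-2}D_j(\infty)\bigr)g \qquad\text{on }S_{j-1}. \label{c2}
\end{gather}
To check \eqref{c2}, use \eqref{psi} and $r^{-2}D_j(\infty)\le C\ell_jA^{-2}$. For $j=1$ it then follows from \eqref{side}, since $\ell_1/(2A)=4A^2$.
For $j\ge2$ it follows from $D_j\ge2\ell_jg$ on $S_{j-1}$ and $L_{j-1}=\ell_j/2$.

\smallskip
{\it Step 3. The moves.}
For $0\le j\le n+1$ put
$$ v_j:=\Psi+\bigl(D_j(\infty)-D_0(\infty)\bigr)\Phi+L_jg-D_j, $$
which agrees with the earlier definition of $v_0$. We prove by induction that $D_j(\infty)\ge D_0(\infty)$ and that $(v_j)_+$ is realizable at cost
\begin{equation}\label{cost}
C\ka^2+p\bigl(D_j(\infty)-D_0(\infty)\bigr),
\end{equation}
with the constant $C$ from Step 1. Assume this for $j-1\le n$. Since $D_{j-1}\le\Psi+L_{j-1}g$, we have $v_{j-1}\ge0$. Consider
$$ \widetilde D:=\min\bigl\{D_j-D_{j-1},\ \bigl(\ell_j+r^{-2}D_j(\infty)\bigr)g\bigr\}. $$
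By \eqref{c2}, the minimum is given by the second entry near $S_{j-1}$, the set which carries the measure of $D_{j-1}$. So $\widetilde D$ is superharmonic off $[-2,2]$, and it is nonnegative by the minimum principle.
By \eqref{c1}, outside $N_r$ it equals the first entry and is at most $\ell_jg$. Thus $\widetilde D\in\cp_r$ and $e_j:=\widetilde D(\infty)=D_j(\infty)-D_{j-1}(\infty)\ge0$. Put
$$ h:=\ell_jg-D_j+D_{j-1}+e_j\Phi. $$
At the points where $\widetilde D\ne D_j-D_{j-1}$ we have $h\le\ell_jg-\widetilde D+e_j\Phi\le0$. Hence $h_+=(\ell_jg-\widetilde D+e_j\Phi)_+$, and by ${\bf P}(r,p)$ this function is realizable at cost $pe_j$.

Next, let
$$ V:=v_{j-1}+h=\Psi+\bigl(D_j(\infty)-D_0(\infty)\bigr)\Phi+(L_{j-1}+\ell_j)g-D_j. $$
This function vanishes on $I_0$ and is subharmonic off $I_0$, so $V_+$ is subharmonic. By \eqref{c2}, $V<0$ on $S_{j-1}$. The function $h$ is subharmonic off $I_0\cup S_{j-1}$, hence on $\{V>0\}$.
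Also, $h\ge0$ outside $N_r$. Therefore Proposition \ref{glue} applies to
$$ (u_1,u_2,u)=(h_+,\ v_{j-1},\ V_+), $$
with $f=0$ outside $N_r$. Put $\ell':=L_j-L_{j-1}-\ell_j\ge0$, so that $v_j=V+\ell'g$. The proposition applies once more to
$$ (u_1,u_2,u)=(V_+,\ \ell'g,\ (v_j)_+), $$
again with $f=0$ outside $N_r$. Since $\ell'g$ costs nothing, \eqref{cost} follows.

\smallskip
{\it Step 4. The new price.}
We have $v_{n+1}=\ell g-D+c_*\Phi'$, where
$$ \Phi':=c_*^{-1}\bigl(\Psi+(c_*-D_0(\infty))\Phi\bigr). $$
This function is continuous, nonnegative and subharmonic, and it does not depend on $D$ or $\ell$. By \eqref{psi}, on $N_{r'}$ we have $\Phi'\le(CA/c_*+r^{-2})g\le(r')^{-2}g$.
By \eqref{gain} and \eqref{cost}, the cost of $(v_{n+1})_+$ is at most
$$ pc_*-\ka^2(cp\log A-C)\le pc_*-\ka^2\le(p-A^{-C_0})\,c_*, $$
provided $C_0$ is large enough.
\end{proof}

To pass from a word $Z$ to an operator on the half-line, we join the matrix $Z$ to $J_0$ by a small positive off-diagonal entry. Then $\Delta(J)\le\Delta(Z)+1$, and the eigenvalues of $Z$ off $[-2,2]$ move
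arbitrarily little. In the two-sided case we do this at both ends.

\begin{proof}[Proof of Theorem \ref{sharp}]
For small $t$ define $A$ by $\exp(-A^{C_0+1})=\sqrt t$, so that $\log A\asymp\log\log(1/t)$. Start from ${\bf P}(1/10,p_0)$ and apply Proposition \ref{iter} at most $p_0A^{C_0}+1$ times.
We obtain ${\bf P}(r,C_0/\log A)$ with some $r\ge\sqrt t$.

The point $2+t$ has the coordinate $k_*=i\sqrt{t/(4+t)}$, and $|k_*|<r$. We may assume that $O$ is open and contained in $N_r\setminus[-2,2]$. Let $D:=\min\{G(\cdot,k_*),y\}$, with $y$ so large that
$\{G(\cdot,k_*)\ge y\}\subset O$. Choose $\ell$ with $D\le\ell g$ everywhere. The function $\ell g-D+D(\infty)\Phi$ has Riesz mass at least $1$ in $O$. As $D(\infty)=g(2+t)\le\sqrt t$, it is realizable at cost
$C_0\sqrt t/\log A$, say by $Z_j$, $t_j$. For large $j$, the matrix $Z_j$ has at least $1/(2t_j)$ eigenvalues in $O$, while
$$ \Delta(Z_j)+2\le\frac{2C_0\sqrt t}{t_j\log A}\,. $$
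The corresponding operator $J$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: the lower bound]
An eigenvalue with $\re\l>2+t$ contributes at least $\sqrt{t/(t+4)}\,w(t,1)$ to \eqref{lt}. For $t<t_0/2$, Theorem \ref{sharp} at the point $2+2t$ gives $K(w)\ge c\,w(t,1)\Lambda(t)$.
For $t\ge t_0/2$ the same bound comes from the $1\times1$ matrix $b_1=2+2t$. Hence $K(w)\ge cK_2(w)$.

For $K_1$ we use step potentials, as in \cite{BS,G1}. Let $0<h<1/8$. The $N\times N$ matrix with $a_j=1$, $b_j=4ih$ has $\Delta=4Nh$ and the eigenvalues $2\cos\frac{\pi j}{N+1}+4ih$.
Let $t=2^lh\in[8h,1]$ with an integer $l$. For large $N$, at least $cN\sqrt t$ of these eigenvalues satisfy $t<d_0<2t$. They have $\theta>2h/t$, so each of them contributes at least $c\,ht^{-1/2}w(t,2h/t)$.
Summing over $l$, we get
$$ K(w)\ge c\int_{4h}^{1/2}w\Bigl(t,\frac ht\Bigr)\frac{dt}t\,. $$
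The rest of the integral over $[h,1]$ is at most $Cw(1,1)\le CK_2(w)$, and so is the whole integral when $h\ge1/8$. Thus $K_1(w)\le CK(w)$.
\end{proof}

\end{document}
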